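\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill\rule{.5em}{.5em}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{{\rm div}\,}

\newtheorem{thm}{Theorem}[section]

\begin{document}

\title{Eternal flows of a gas in vacuum: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Serre \cite{Ser} proved that in odd space dimension, under a restriction on the adiabatic constant, a compactly supported isentropic gas cannot be smooth up to vacuum for all $t\in\R$. We give a short proof that never looks at the front. It follows a ball whose boundary lies in the vacuum, and concludes with one differential inequality. The regularity of the front is no longer a hypothesis.

We also reprove the second result of \cite{Ser}, which relates the limit velocities of the fronts of a one-dimensional shock-free flow as $t\to\pm\infty$. A single conserved integral replaces the study of characteristics.
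\end{abstract}

\section{The Euler equations with vacuum}

Consider a gas in $\R^d$ with density $\rho$, velocity $u$ and pressure $p=A\rho^\gamma$, where $A>0$ and $\gamma>1$. Its sound speed $c$ and internal energy $e$ are given by
$$c=\sqrt{\gamma A}\,\rho^\kappa,\qquad e=\frac{c^2}{\gamma(\gamma-1)},\qquad \kappa:=\frac{\gamma-1}2,$$
so that $p=(\gamma-1)\rho e$. With $\bar c:=c/\kappa$ and $D:=\partial_t+u\cdot\nabla$, the isentropic Euler system reads
\begin{equation}\label{eq:euler}
D\bar c+c\,\dv u=0,\qquad Du+c\nabla\bar c=0.
\end{equation}
A solution is {\em eternal} if it is defined for every $t\in\R$. We write $(c_0,u_0)$ for its value at $t=0$.

If $(c,u)$ is of class ${\cal C}^1$, then so are $e$ and $p$, and the equations $\rho Du=-\nabla p$ and $\rho De=-p\,\dv u$ hold everywhere, vacuum included. For $t>0$, put
$$w:=u-\frac xt,\qquad h:=\frac12|w|^2+e.$$
Since $Dw=Du-w/t$ and $\dv u=\dv w+d/t$, we obtain
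\begin{equation}\label{eq:id}
\rho Dh+\dv(pw)=-\frac1t\left(\rho|w|^2+d\,p\right).
\end{equation}
This is a local form of the classical dispersion identity of \cite{Chem,SerAIF}.

Two regimes can occur at the front between gas and vacuum. If $(c,u)$ is ${\cal C}^1$ across the front, the flow is called {\em smooth up to vacuum}, and the front is not accelerated. Otherwise the front may be driven by the {\em physical singularity} of T.-P. Liu \cite{Liu}.

\paragraph{Outline of the paper.} Section \ref{s:smooth} treats the first regime and proves the main result, Theorem \ref{th:odd}. Section \ref{s:phy}, which is independent of it, treats the second regime in one space dimension. Both proofs use only (\ref{eq:id}) and calculus. Statements of \cite{Ser} are numbered as in its arXiv version.

\section{Flows with a non-accelerated front}\label{s:smooth}

Forward global solutions with compactly supported density were constructed by Serre \cite{SerAIF} and Grassin \cite{Gra}. In even dimension, their construction yields eternal flows. Theorem 2.5 of \cite{Ser} excludes such flows when $d$ is odd, $\gamma\le1+\frac1{d-1}$, and $c_0$ is supported in a compact domain with smooth boundary. It is contained in the following statement.

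\begin{thm}[$d$ odd.]\label{th:odd}
Let $d$ be odd and $\alpha:=(d-1)(\gamma-1)\le2$. Let $(c,u)\in{\cal C}^1(\R^{1+d})$ solve {\rm(\ref{eq:euler})}, with $c_0$ compactly supported. Then there is no gas: $c_0\equiv0$.
\end{thm}

We use one standard fact: if two ${\cal C}^1$ maps $f,g:\R^d\to\R^d$ agree near the boundary of a ball $B$, then $\int_B\det\nabla f=\int_B\det\nabla g$. For smooth maps this is Stokes' formula applied to $f^1df^2\wedge\dots\wedge df^d$, and the ${\cal C}^1$ case follows by mollification.

\bigskip

\bepr
Let $B$ be an open ball containing the support of $c_0$, let $X_t$ be the flow of $u$, and set $B_t=X_t(B)$.

Along a particle path, the first equation in (\ref{eq:euler}) is a linear homogeneous ODE for $c$. A particle that starts in the vacuum therefore stays there, and the second equation gives $Du=0$ along its path. Thus
$$X_t(y)=y+tu_0(y)\qquad\hbox{near $\partial B$ and outside $B$.}$$
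No particle of $B$ escapes to infinity in finite time, because $X_t$ is an open map as long as it is defined, so that $\max_{\bar B}|X_t|$ is attained on $\partial B$. Hence $X_t$ is an orientation-preserving ${\cal C}^1$ embedding for all $t\in\R$, and
$$|B_t|=\int_B\det\nabla X_t\,dy=\int_B\det(I_d+t\nabla u_0)\,dy.$$
As $d$ is odd, the terms in $t^d$ cancel in $|B_t|+|B_{-t}|$. Therefore
\begin{equation}\label{eq:vol}
|B_t|\le Ct^{d-1}\qquad(t\ge1).
\end{equation}

By (\ref{eq:euler}) and Liouville's formula, $\rho(X_t,t)\det\nabla X_t$ does not depend on $t$. So the mass $M=\int_{B_t}\rho\,dx$ is constant, and $G(t):=\int_{B_t}\rho h\,dx$ has derivative $\int_{B_t}\rho Dh\,dx$. Integrate (\ref{eq:id}) over $B_t$, near whose boundary $p$ vanishes, and note that
$$\alpha\rho h=\frac\alpha2\rho|w|^2+(d-1)p\le\rho|w|^2+(d-1)p.$$
This gives $tG'+\alpha G\le-\int_{B_t}p\,dx$. By Jensen's inequality and (\ref{eq:vol}),
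$$(t^\alpha G)'\le-t^{\alpha-1}AM^\gamma|B_t|^{1-\gamma}\le-\frac{AM^\gamma C^{1-\gamma}}t\qquad(t\ge1).$$
Since $t^\alpha G\ge0$ and $\int_1^\infty dt/t=\infty$, we must have $M=0$.
\enpr

\subsection*{Comparison with the original proof}

The idea of opposing the parity of a polynomial volume to dispersion is Serre's. Polynomial volumes appear earlier in Milnor \cite{Mil}, and the free motion of vacuum particles in Liu \& Yang \cite{LY}. The decay of $\int p\,dx$ is also played against the size of the support by Xin \cite{Xin}. The proof above dispenses with two parts of the argument in \cite{Ser}.

The first is the study of the gas domain. In \cite{Ser} one transports the smooth front, shows that $y\mapsto y+tu_0(y)$ is a diffeomorphism for small $t$, identifies the image of the initial domain by its boundary, and patches together local polynomials. An upper bound on the volume is all that is needed, and the ball $B$ provides it for all times at once.

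The second is the derivation of decay estimates. In \cite{Ser} the conclusion comes from a Gronwall argument if $\gamma\le1+\frac2d$, and from a separate space-time estimate otherwise. The weight $t^\alpha$, read off from (\ref{eq:vol}), replaces both. The range $\alpha\le2$ is wider than the one stated in \cite{Ser}, but the computations there already reach it.

\section{Flows with a physical singularity}\label{s:phy}

Let now $d=1$ and let $\gamma>1$ be arbitrary. The gas fills $\Omega=\{a(t)<x<b(t),\ t\in\R\}$, where $a<b$ and the functions $-a$ and $b$ are convex. Theorem 3.1 of \cite{Ser} asserts that an admissible shock-free flow satisfies
$$a'(+\infty)=b'(-\infty),\qquad a'(-\infty)=b'(+\infty).$$
Its proof orders the characteristics, singles out a critical one in each time direction, and applies Lax's Riccati equation. We need no characteristics. In particular, we omit the condition that Definition 3.1 of \cite{Ser} imposes on them; the hypotheses below are among the remaining ones.

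\begin{thm}[$d=1$.]\label{th:one}
Let $(\rho>0,u)\in{\cal C}^1(\Omega)$ be a bounded solution of the Euler system in $\Omega$. Assume that for almost every $t$, $\rho(x,t)\to0$ as $x\to a(t)$ and as $x\to b(t)$. Then
$$a'(-\infty)=b'(+\infty)=\sup_\Omega(u+\bar c),\qquad a'(+\infty)=b'(-\infty)=\inf_\Omega(u-\bar c).$$
\end{thm}

We first record two facts. The first is that nothing flows through the fronts. Let $f,g$ be ${\cal C}^1$ with $\partial_tf+\partial_xg=k$, and let $f,g,k$ be $O(\rho)$, in the part of $\Omega$ where $t_1\le t\le t_2$. Then
\begin{equation}\label{eq:flux}
\left[\int_{a(t)}^{b(t)}f\,dx\right]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{a(t)}^{b(t)}k\,dx\,dt.
\end{equation}
To see this, integrate over $a(t)+\epsilon<x<b(t)-\epsilon$. Since $a$ and $b$ are locally Lipschitz, the lateral terms tend to zero with $\epsilon$, by dominated convergence.

The second is the classical formula for weak entropies; see Lions, Perthame \& Tadmor \cite{LPT}. Let $\lambda=\frac{1-\kappa}{2\kappa}>-\frac12$ and $d\mu=(1-z^2)^\lambda dz$ on $(-1,1)$. For $\psi\in{\cal C}^1(\R)$, put
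$$\eta=\rho\int\psi(u+z\bar c)\,d\mu,\qquad\phi=\rho\int(u+zc)\,\psi(u+z\bar c)\,d\mu.$$
Then $\partial_t\eta+\partial_x\phi=0$. Indeed, $D(u+z\bar c)=-c(\bar c_x+zu_x)$ and $\rho c$ is proportional to $\bar c^{\,2\lambda+2}$, so that
\begin{align*}
\partial_t\eta+\partial_x\phi&=(\rho c)_x\int z\psi\,d\mu-\rho c\,\bar c_x\int(1-z^2)\psi'\,d\mu\\
&=-\kappa\rho\,\bar c_x\int_{-1}^1\partial_z\left[(1-z^2)^{\lambda+1}\psi(u+z\bar c)\right]dz=0.
\end{align*}

\bigskip

\bepr
Put $q=b'(+\infty)$ and $m=\sup_\Omega(u+\bar c)$. It suffices to prove $q=m$, because the symmetries $(x,t,u)\mapsto(-x,-t,u)$ and $(x,t,u)\mapsto(-x,t,-u)$ then give the other three equalities. After a translation, $b(0)=0$.

Apply (\ref{eq:flux}) to $f=\rho\,(x-mt)_+^2$ and $g=uf$. Here $k=2\rho(u-m)(x-mt)_+\le0$, and $f$ vanishes at $t=0$. Hence $f=0$ for $t>0$, which means $b(t)\le mt$. Thus $q\le m$, and $q$ is finite.

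For the converse, let $G(t)=\int_{a(t)}^{b(t)}\rho h\,dx$. From (\ref{eq:id}) and (\ref{eq:flux}),
$$tG'=-\int_{a(t)}^{b(t)}(\rho w^2+p)\,dx\le-\min(2,\gamma-1)\,G,$$
so $G(t)\to0$ as $t\to+\infty$. Choose $\psi(\xi)=(\xi-q)_+^2$. For $t>0$, convexity gives $x<b(t)\le qt$ in the gas. Therefore $u+z\bar c-q\le|w|+\bar c$, whence $0\le\eta\le C\rho h$ and
$$0\le\int_{a(t)}^{b(t)}\eta\,dx\le CG(t)\longrightarrow0.$$
By (\ref{eq:flux}), this integral is independent of $t\in\R$. So $\eta\equiv0$ in $\Omega$, which says that $u+\bar c\le q$ everywhere. Thus $m\le q$.
\enpr

\subsection*{Open problems}

Theorem \ref{th:odd} covers every $\gamma>1$ if $d=1$, and $1<\gamma\le2$ if $d=3$. We do not know whether its conclusion holds when $d\ge3$ is odd and $\gamma>1+\frac2{d-1}$.

The proof of Theorem \ref{th:one} depends on a family of entropies that is special to one space dimension. It leaves open the question, raised in \cite{Ser}, of comparing the past and future shapes of a shock-free gas with a physical singularity when $d\ge2$.

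\end{document}
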